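\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Three-Dimensional Capillary Stokes Flow]{On the Three-Dimensional Capillary Stokes Flow\\ with Lipschitz Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two Stokes fluids of equal viscosity in $\rr^3$, separated by an interface that moves under surface tension. We prove that every Lipschitz graph of slope at most $2-\sqrt3$ generates a global solution, which is smooth in space for positive times and whose curvature is $O(1/t)$. Nothing is assumed on the height, curvature or decay of the data. Smooth periodic data with this slope bound have a unique global smooth solution, which flattens exponentially. The proof rests on a maximum principle for the slope, obtained by writing the gradient equation as a diagonal nonlocal system with quadratic growth.
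\end{abstract}

\maketitle

\section{Introduction}

The slow motion of two immiscible viscous fluids under surface tension is described by the quasi-stationary Stokes flow \cite{RA,PS}. Suppose that the fluids fill $\rr^3$, have the same viscosity $\mu$, and meet along a surface $\Sigma(t)$ with unit normal $n$. The velocity $u$, the pressure $P$ and the normal speed $V_n$ of the surface satisfy
\begin{equation}\label{stokes}
-\mu\Delta u+\nabla P=\sigma\dv\big((I-n\otimes n)\,\delta_{\Sigma(t)}\big),\qquad \dv u=0,\qquad V_n=u\cdot n .
\end{equation}
Here $\delta_\Sigma$ is the surface measure, so the force is $\sigma>0$ times the mean curvature vector. We choose the unit of time so that $\sigma=8\pi\mu$. Convolution with the Stokeslet gives the boundary integral formula (see \cite{RA}, and \cite{ZRD} for a formulation without curvature)
\begin{equation}\label{vel}
u(z)=PV\int_\Sigma G(z'-z,n')\,dS',\qquad G(Z,n')=\frac{Z}{|Z|^3}\Big(1-3\frac{(Z\cdot n')^2}{|Z|^2}\Big),
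\end{equation}
where $n'=n(z')$. If $\Sigma(t)$ is the graph of $f(\cdot,t):\rr^2\to\rr$, we obtain the contour equation
\begin{equation}\label{CE}
f_t=\NN[f]:=u(x,f)\cdot(-\nabla f,1),\qquad f(\cdot,0)=f_0 .
\end{equation}
For periodic graphs the integral \eqref{vel} converges as a principal value at infinity. For a general Lipschitz graph it may diverge logarithmically. Since \eqref{stokes} allows a constant vector to be added to $u$, we then fix this constant by a cut-off function $\chi$ and consider
\begin{equation}\label{RE}
f_t=\tilde u(x,f)\cdot(-\nabla f,1),\quad
\tilde u(z)=PV\!\int_\Sigma\big[G(z'-z,n')-(1-\chi(z'))G(z',n')\big]dS'.
\end{equation}
For periodic graphs, \eqref{CE} and \eqref{RE} differ only by a time-dependent translation (see Section 6).

We recall the closest earlier work. In the plane, Badea--Duchon \cite{BD} constructed global solutions for data that are small in a space of Fourier transforms of measures. Matioc--Prokert \cite{MP1,MP2} proved local well-posedness in all subcritical Sobolev spaces, and the stability of flat and circular interfaces is treated in \cite{BM,Choi}. For the related planar Peskin problem, Tong--Wei \cite{TW} found geometric maximum principles, valid for general tension laws, and proved global existence for Hookean strings under an explicit condition on the shape. Their argument uses the complex structure of the plane. In three dimensions, the known results concern short times or small perturbations of equilibria; see \cite{GP,FR} for one fluid, \cite{PS} for two fluids, and \cite{GHKMZ} for the Peskin problem at critical regularity. Computations indicate that general interfaces can pinch off \cite{LS}. To our knowledge, neither a maximum principle nor a global regularity theorem under an explicit, non-perturbative condition was available for \eqref{stokes} in $\rr^3$.

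For the Muskat problem, which has the same linearization, more is known. Constantin et al.\ \cite{CCGRS} proved a maximum principle for slopes below $1/3$ in three dimensions. Deng--Lei--Lin \cite{DLL} observed that monotonicity gives a sign to the nonlinear integrand at an extremum of the slope, and obtained global weak solutions for large monotone data in two dimensions. Cameron \cite{Cam1,Cam2} developed such sign conditions into global regularity theorems, reaching the slope $1/\sqrt5$ in three dimensions.

Following the idea of \cite{DLL}, we look for a monotonicity property that gives a sign to the integrand for \eqref{CE}. We assume that
\begin{equation}\label{ID}
\|\nabla f_0\|_{L^\infty}\le L:=\tan\frac{\pi}{12}=2-\sqrt3 .
\end{equation}

\begin{rem}
Condition \eqref{ID} is a quantitative form of monotonicity. After a rotation by $\pi/12$, it says that the surface is the graph of a function $g$ with
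\[
\pa_1g\ge(2+\sqrt3)\big(\sqrt{1+|\nabla g|^2}-1\big).
\]
At a point where $|\nabla f_0|=L$, this is how the surface looks from its tangent plane. The right-hand side is what controls the nonlinear terms. A bound on $\pa_1f$ alone is not preserved, however small the slope (Remark \ref{nomono}).
\end{rem}

Our main theorem is the following.

\begin{thm}\label{MAIN}
Let $f_0:\rr^2\to\rr$ be a Lipschitz function satisfying \eqref{ID}. Then \eqref{RE} has a global classical solution
\[
f\in C(\rr^2\times[0,\infty))\cap C^1(\rr^2\times(0,\infty)),\qquad f(\cdot,0)=f_0 .
\]
For all $t>0$ the function $f(\cdot,t)$ is smooth, and
\begin{equation}\label{bounds}
\|\nabla f(t)\|_{L^\infty}\le\|\nabla f_0\|_{L^\infty},\qquad \|\nabla^mf(t)\|_{L^\infty}\le C_m\,t^{1-m}\quad(m\ge2),
\end{equation}
where $C_m$ depends only on $m$.
\end{thm}

The Lipschitz seminorm is critical for this equation. The data may be unbounded, may have different limits in different directions, and may have edges and conical points. We obtain Theorem \ref{MAIN} from the following result on periodic surfaces. By a \emph{smooth periodic solution} we mean one that is $\ell$-periodic in both space variables and is $C^1$ in time, up to $t=0$, with values in every $C^m$.

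\begin{thm}\label{PER}
Let $f_0$ be smooth and $\ell$-periodic and satisfy \eqref{ID}. Then \eqref{CE} has a unique global smooth periodic solution. It satisfies \eqref{bounds} and, with an absolute constant $c>0$,
\begin{equation}\label{decay}
\|\nabla f(t)\|_{L^\infty}\le e^{-ct/\ell}\|\nabla f_0\|_{L^\infty}.
\end{equation}
\end{thm}

We do not claim that the constant $2-\sqrt3$ is optimal, nor that the solution in Theorem \ref{MAIN} is unique.

The Muskat integrand is affine in the gradient at the integration point, whereas the integrand in \eqref{vel} is nonlinear in it. We deal with this by subtracting the flux of an explicit divergence-free field. The equation for $p=\nabla f$ then becomes a diagonal system with a positive kernel and a remainder that is quadratic in the increments of $p$. Condition \eqref{ID} plays the role of the smallness condition of Hildebrandt--Widman \cite{HW} for elliptic systems; see \cite{CD} for fractional systems.

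To pass from a bounded gradient to a H\"older continuous one, we propagate a modulus of continuity as in \cite{KNV,Cam1}, with a small exponent as in \cite{Sil}. We measure increments of $p$ by a weighted distance of the type used by J\"ager--Kaul \cite{JK} for harmonic maps, so that this step needs no further restriction on the slope. Higher derivatives are controlled by a nonlinear lower bound in the spirit of \cite{CV,CGSV}.

Section 2 contains the equation for the gradient. An approximate system is solved locally in Section 3 and estimated uniformly in Section 4. Theorems \ref{PER} and \ref{MAIN} are proved in Sections 5 and 6.\\

\textit{Notations}\quad For $x,h\in\rr^2$ we write $y=x+h$, $\hat h=h/|h|$ and
\[
\delta_hg=g(x+h)-g(x),\qquad D_hg=\frac{\delta_hg}{|h|},\qquad E_hg=\delta_hg-h\cdot\nabla g(x).
\]
For a graph function $f$ we put $p=\nabla f$, $N=(-p,1)$, $n=N(x)/|N(x)|$, $n'=N(y)/|N(y)|$ and
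\[
Z=(h,\delta_hf),\qquad r=|Z|,\qquad \omega=Z/r,\qquad s=\omega\cdot n,\qquad s'=\omega\cdot n'.
\]
The horizontal part of $u$ is $U$. On $\rr^2$ or $\rr^3$, $\chi$ is a smooth radial function with values in $[0,1]$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. Tensors carry the Euclidean norm, and $C^b$ is the H\"older space when $b$ is not an integer.

\section{Preliminaries}

Define
\[
F(e,D,q)=\frac{\sqrt{1+|q|^2}}{(1+D^2)^{3/2}}\Big(1-\frac{3(D-e\cdot q)^2}{(1+D^2)(1+|q|^2)}\Big),\qquad F_f(x,h)=F(\hat h,D_hf,p(x+h)).
\]
Then $F_f|h|^{-3}\,dh=(1-3s'^2)r^{-3}\,dS'$, so that
\begin{equation}\label{graphform}
u=PV\int F_f\,Z\,\frac{dh}{|h|^3},\qquad \NN[f]=PV\int F_f\,E_hf\,\frac{dh}{|h|^3}.
\end{equation}
Principal values are limits over the annuli $\eta<|h|<1/\eta$. The linearization at $f=0$ is $f_t=-2\pi\sqrt{-\Delta}\,f$, and the equation is invariant under $f\mapsto\rho^{-1}f(\rho x,\rho t)$.

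If $|p|\le L$, then the normals lie within $\pi/12$ of the vertical and $\omega$ lies within $\pi/12$ of the horizontal plane. Hence
\begin{equation}\label{half}
|s|,|s'|\le\tfrac12,\qquad F_f\ge c>0 .
\end{equation}
Since $F(-e,-D,q)=F(e,D,q)$, the first term on the right of
\begin{equation}\label{freeze}
F_f=F(\hat h,\hat h\cdot p(x),p(x))+O\big(|\delta_hp|+|E_hf|/|h|\big)
\end{equation}
is even in $h$. We shall measure errors by $S_\rho[k](x)=\int_{|h|<\rho}|\delta_hk|\,|h|^{-2}dh$. The identity $E_hg=\int_0^1h\cdot\delta_{\tau h}\nabla g\,d\tau$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{S}
\int_{|h|<\rho}\frac{|E_hg|}{|h|^3}\,dh\le S_\rho[\nabla g],\qquad S_\rho[k]^2\le2\pi\rho\int_{|h|<\rho}\frac{|\delta_hk|^2}{|h|^3}\,dh .
\end{equation}

We split the nonlinearity as
\begin{equation}\label{split}
\NN[f]=\NN_0[f]+u^\infty\cdot N,\quad \NN_0[f]=\int\chi F_fE_hf\frac{dh}{|h|^3},\quad u^\infty=PV\!\int(1-\chi)F_fZ\frac{dh}{|h|^3},
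\end{equation}
where $\chi=\chi(h)$.

\begin{lem}\label{far}
Let $m\ge1$ and let $f\in C^m$ be $\ell$-periodic. The principal value defining $u^\infty$ converges uniformly in $x$, and the map $f\mapsto u^\infty$ is Lipschitz from bounded sets of $C^m$ into $C^m$. Moreover $\|\nabla u^\infty\|_{C^{m-1}}$ is bounded in terms of $m$ and $\|\nabla f\|_{C^{m-1}}$ only, independently of $\ell$.
\end{lem}

\begin{proof}
The integrand is $(1-\chi)|h|^{-2}\Phi(\hat h,D_hf,p(y))$, where $\Phi(e,D,q)=F(e,D,q)(e,D)$. Since $D_hf=O(|h|^{-1})$, replacing $D_hf$ by $0$ produces an error $O(|h|^{-3})$. Write
\[
\Phi(e,0,p(y))=\bar\Phi(e)+\Phi'(e,y),
\]
where $\bar\Phi$ is the mean over a period cell. The function $\bar\Phi$ is odd and contributes nothing. The function $\Phi'$ is smooth in $e$ and has mean zero in $y$, so a cell at large distance $d$ contributes $O(d^{-3})$. The cells cut by the circle $|h|=1/\eta$ contribute $O(\eta)$ in total. This proves convergence. The same argument, applied to a difference, gives Lipschitz dependence in $L^\infty$.

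Now differentiate in $x$ with $y$ fixed. The integrand is $(1-\chi(y-x))G(Z,n')|N(y)|$, and $G$ is homogeneous of degree $-2$ in $Z$. Its $x$-derivatives of order $1\le j\le m$ are therefore $O(|h|^{-3})$, and they depend smoothly on $D_hf$, $p(y)$ and $\nabla f(x),\dots,\nabla^jf(x)$. The boundary term on $|h|=1/\eta$ is $O(\eta)$. The remaining assertions follow.
\end{proof}

As a consequence, if $f$ is smooth and periodic with $|p|\le L$, then
\begin{equation}\label{drift}
|U(x_1)-U(x_2)|\le C\big(1+S_\xi[p](x_1)+S_\xi[p](x_2)\big),\qquad \xi=|x_1-x_2|,
\end{equation}
with an absolute constant. Indeed, by scaling we may take $\xi=1$. Lemma \ref{far} handles $u^\infty$. In the remaining integral $PV\int\chi F_f\,h|h|^{-3}dh$, the even term of \eqref{freeze} drops out, and the error is controlled by \eqref{S}.

The next lemma is the central identity of the paper.

\begin{lem}\label{key}
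Let $f$ be smooth and periodic with $|p|\le L$. Then
\begin{equation}\label{grad}
\JJ:=\nabla\NN[f]+U\cdot\nabla p=PV\int K(x,h)\big(\delta_hp+Q(x,h)\big)\,dh,
\end{equation}
where
\begin{equation}\label{KQ}
K=\frac{|N(x)|\,a(s)}{r^3},\qquad a(s)=1+6s^2-15s^4,\qquad |Q|\le\frac95|\delta_hp|^2 .
\end{equation}
In particular $c|h|^{-3}\le K\le C|h|^{-3}$.
\end{lem}

\begin{proof}
\textit{Step 1. Differentiation.} Fix $j\in\{1,2\}$ and let $T=T_j=(e_j,p_j(x))$, so that $T\cdot n=0$. We differentiate the truncated integral for $\NN[f]$ with $y$ fixed, using $\pa_{x_j}Z=-T$ and $\pa_{x_j}E_hf=-h\cdot\nabla p_j(x)$. Near $h=0$ the integrand is an even function of $h$ plus $O(1)$, and at infinity it is $O(|h|^{-2})$. Thus both boundary terms are $O(\eta)$. Since $E_hf=rs|N(x)|$, we obtain
\begin{equation}\label{raw}
\JJ_j=|N(x)|\,PV\int_\Sigma\frac{3s}{r^3}\Big[(1-5s'^2)\,\omega\cdot T+2s'\,n'\cdot T\Big]dS' .
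\end{equation}

\textit{Step 2. A field with zero flux.} Regard $r$, $\omega$ and $s$ as functions of $Z\in\rr^3\setminus\{0\}$, and set
\[
W(Z)=\frac1{r^3}\Big[(1+12s^2-15s^4)\,T+3(\omega\cdot T)(s+5s^3)\,n-30(\omega\cdot T)s^2\,\omega\Big].
\]
The divergences of the three terms are $r^{-4}\,\omega\cdot T$ times
\[
-3-60s^2+105s^4,\qquad 3+30s^2-105s^4,\qquad 30s^2,
\]
respectively. Hence $\dv W=0$. Also $W\cdot n=0$ on the plane $s=0$. It follows that the planar field
\[
Y(h)=\int_{h\cdot p(x)}^{\delta_hf}(W_1,W_2)(h,\zeta)\,d\zeta
\]
satisfies $\dv_hY=-W(h,\delta_hf)\cdot N(y)$. At infinity $Y=O(|h|^{-2})$, and near the origin
\[
Y(h)=\frac{\nabla^2f(x)[h,h]}{2\big(|h|^2+(h\cdot p(x))^2\big)^{3/2}}\,e_j+O(1).
\]
The leading term is even, so it has no flux through circles centered at $0$. Therefore
\begin{equation}\label{flux}
PV\int_\Sigma W\cdot n'\,dS'=0 .
\end{equation}

\textit{Step 3. Subtraction.} Put $\nu=n'-n$, $\theta=\omega\cdot\nu=s'-s$ and $\kappa=\frac12(1+5s^2)$. Using $n'\cdot T=\nu\cdot T$ and $n'\cdot n=1-\frac12|\nu|^2$, we find
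\[
3s\Big[(1-5s'^2)\,\omega\cdot T+2s'\,n'\cdot T\Big]-r^3\,W\cdot n'=-a(s)\,n'\cdot T+3s\,v\cdot T,
\]
where
\[
v=2\theta\nu-(5\theta^2-\kappa|\nu|^2)\,\omega .
\]
Moreover $-n'\cdot T_j\,dS'=\delta_hp_j\,dh$, and $a(s)\ge1$ by \eqref{half}. So \eqref{raw} and \eqref{flux} give \eqref{grad} with
\[
Q_j=\frac{3s}{a(s)}\,|N(y)|\;v\cdot T_j .
\]

\textit{Step 4. The size of $Q$.} We may assume $\nu\ne0$. With $X=\theta^2/|\nu|^2\in[0,1]$,
\[
|v|^2=|\nu|^4\big(5X^2+(4-6\kappa)X+\kappa^2\big).
\]
The bracket is convex in $X$, with endpoint values $\kappa^2$ and $(3-\kappa)^2$. As $\kappa\le9/8$, we get $|v|\le(3-\kappa)|\nu|^2=\frac52(1-s^2)|\nu|^2$. Next, $|(v\cdot T_1,v\cdot T_2)|\le|N(x)||v|$, and
\[
|N(x)||N(y)||\nu|^2=|\delta_hp|^2-\big(|N(y)|-|N(x)|\big)^2\le|\delta_hp|^2 .
\]
Consequently
\[
|Q|\le\frac{15|s|(1-s^2)}{2a(s)}\,|\delta_hp|^2 .
\]
The coefficient is at most $9/5$, because for $0\le s\le\frac12$
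\[
18\,a(s)-75s(1-s^2)=(1-2s)(135s^3+30s^2-39s+18)\ge0 .
\]
Here we used that $30s^2-39s+18$ has negative discriminant.
\end{proof}

Introduce
\[
\LL g(x)=PV\int K\,\delta_hg\,dh,\qquad \Gamma(x)=\int K|\delta_hp|^2dh,\qquad R=\frac3{11}>L .
\]
For a constant vector $q$ we have $2(p-q)\cdot\LL p=\LL|p-q|^2-\Gamma$. Since $\frac{18}5R=\frac{54}{55}$, Lemma \ref{key} yields
\begin{equation}\label{disc}
2(p-q)\cdot\JJ\le\LL|p-q|^2-\frac1{55}\Gamma\qquad\text{at every point where }|p-q|\le R .
\end{equation}

\section{Approximate System for Constructing Periodic Solutions}

Let $f_0$ be as in Theorem \ref{PER}. For $0<\ep<1$ we consider
\begin{equation}\label{AS}
\pa_tf^\ep=\ep\Delta f^\ep+\NN[f^\ep],\qquad f^\ep(\cdot,0)=(1-\ep)f_0 .
\end{equation}
All function spaces in this section consist of $\ell$-periodic functions.

\begin{thm}\label{LS}
For each $m\ge1$, the map $\NN$ is Lipschitz from bounded sets of $C^{m+1/4}$ into $C^{m-1}$. System \eqref{AS} has a smooth periodic solution on a maximal interval $[0,T_\ep)$. If $T_\ep<\infty$, then $\|\nabla f^\ep(t)\|_{C^1}$ is unbounded on this interval.
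\end{thm}

\begin{proof}
\textit{Step 1. The nonlinear term.} We use \eqref{split}. Lemma \ref{far} applies to $u^\infty\cdot N$. In $\NN_0$ we differentiate with $h$ fixed. For $j\le m-1$, the function $\nabla_x^jF_f$ is bounded and is Lipschitz with respect to $f$ on bounded sets of $C^m$, uniformly in $h$. Also $|E_h\nabla^jf|\le C|h|^{5/4}\|f\|_{C^{m+1/4}}$ for $|h|\le1$. Since $|h|^{-7/4}$ is locally integrable, the first assertion follows.

\textit{Step 2. Existence.} For $b\ge0$, $0<d<2$ and $b+d\notin\mathbb N$, the operator $e^{\ep t\Delta}:C^b\to C^{b+d}$ has norm at most $C(1+(\ep t)^{-d/2})$, which is locally integrable in $t$. Thus
\[
f\mapsto(1-\ep)e^{\ep t\Delta}f_0+\int_0^te^{\ep(t-\tau)\Delta}\NN[f(\tau)]\,d\tau
\]
is a contraction on a ball of $L^\infty(0,T;C^{5/4})$ for small $T$. The fixed point can be continued as long as its $C^{5/4}$ norm is bounded. Adding a constant to $f$ does not change $\NN[f]$, so a bound for $\|\nabla f^\ep\|_{C^1}$ also bounds $\NN[f^\ep]$, and hence $\|f^\ep\|_{C^{5/4}}$, on finite intervals.

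\textit{Step 3. Smoothness.} Suppose that $f^\ep$ is bounded in $C^{m+1/4}$ on $[0,T]$. By Step 1 and Duhamel's formula it is bounded in $C^{m+3/4}$. Since $\NN$ commutes with translations,
\[
\|\delta_h\NN[f^\ep]\|_{C^{m-1}}\le C\|\delta_hf^\ep\|_{C^{m+1/4}}\le C|h|^{1/2}.
\]
So $\NN[f^\ep]$ is bounded in $C^{m-1/2}$, and $f^\ep$ is bounded in $C^{m+5/4}$. By induction all spatial derivatives are bounded. Interpolation and the equation then give the regularity in time.
\end{proof}

\section{Uniform \textit{a Priori} Estimates}

In this section $f=f^\ep$. Constants are independent of $\ep$, $\ell$ and $f_0$ unless we say otherwise. As long as $|p|\le L$, Lemma \ref{key} gives
\begin{equation}\label{peq}
p_t+U\cdot\nabla p=\ep\Delta p+\JJ .
\end{equation}

\begin{lem}[Maximum principle]\label{MP}
On $[0,T_\ep)$ we have $\|p(t)\|_{L^\infty}\le e^{-ct/\ell}\|p(0)\|_{L^\infty}<L$.
\end{lem}

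\begin{proof}
The function $M(t)=\max|p(\cdot,t)|^2$ is locally Lipschitz, and $M(0)<L^2$. For almost every $t$ its derivative equals $\pa_t|p|^2$ at a maximum point $x$. At such a point
\[
\nabla|p|^2=0,\qquad p\cdot\Delta p\le0,\qquad \LL|p|^2\le0 .
\]
While $M\le L^2$, \eqref{peq} and \eqref{disc} with $q=0$ give $M'\le-\Gamma(x)/55$. Since $p$ has mean zero,
\[
\Gamma(x)\ge c\,\ell^{-3}\int_{[0,\ell]^2}|\delta_hp|^2dh\ge c\,\ell^{-1}|p(x)|^2 .
\]
Thus $M'\le-cM/\ell$. In particular $M$ never reaches $L^2$.
\end{proof}

\begin{lem}[H\"older estimate]\label{HOL}
There are absolute constants $\alpha\in(0,\frac12]$ and $C$ with the following property. If $t_0>0$ and $t_0\|\nabla^2f_0\|_{L^\infty}<1$, then
\[
|p(x,t)-p(y,t)|^2\le C\Big(\frac{|x-y|}{t+t_0}\Big)^\alpha\qquad(x,y\in\rr^2,\ 0\le t<T_\ep).
\]
\end{lem}

\begin{proof}
Let $\phi(q)=R^2-|q|^2$, so that $\phi(p)\ge\phi_0:=R^2-L^2>0$. Define
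\[
\lambda(\xi,t)=\phi_0^{-2}\Big(\frac{\xi}{t+t_0}\Big)^\alpha,\qquad
\Psi(x,y,t)=|p(x)-p(y)|^2-\lambda(|x-y|,t)\,\phi(p(x))\,\phi(p(y)).
\]
It suffices to show that $\Psi<0$ for $x\ne y$. Because $4L^2<1$, this holds when $|x-y|\ge t+t_0$. It holds at $t=0$ by the choice of $t_0$. By smoothness it also holds for small $|x-y|$, locally uniformly in time.

If the claim fails, periodicity therefore provides a first time $t>0$ and points $x_1,x_2$ with
\[
0<\xi:=|x_1-x_2|<t+t_0,\qquad \Psi(\cdot,\cdot,t)\le0,\qquad \Psi(x_1,x_2,t)=0,\qquad \Psi_t(x_1,x_2,t)\ge0 .
\]
Write $\lambda=\lambda(\xi,t)$, $p_i=p(x_i)$, $\phi_i=\phi(p_i)$ and $\bar\Gamma=\Gamma(x_1)+\Gamma(x_2)$. The constants below do not depend on $\alpha$. Integrating $|p_1-p_2|^2\le2|p(y)-p_1|^2+2|p(y)-p_2|^2$ over $|y-x_1|<\xi$ gives $|p_1-p_2|^2\le C\xi\bar\Gamma$. Together with \eqref{S}, this shows that
\[
0<\lambda\le C\min\{1,\xi\bar\Gamma\},\qquad S_\xi[p](x_i)\le C(\xi\bar\Gamma)^{1/2}.
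\]
Hence $\bar\Gamma>0$ and
\begin{equation}\label{err}
\frac\lambda\xi\Big(1+S_\xi[p](x_1)+S_\xi[p](x_2)\Big)\le C\bar\Gamma .
\end{equation}
Let $H(q_1,q_2)=|q_1-q_2|^2-\lambda\phi(q_1)\phi(q_2)$ and $w_i=\nabla_{q_i}H(p_1,p_2)$. By \eqref{peq},
\begin{equation}\label{psit}
\Psi_t(x_1,x_2,t)=\frac{\alpha\lambda\phi_1\phi_2}{t+t_0}+\sum_{i=1}^2w_i\cdot\big(\ep\Delta p-U\cdot\nabla p+\JJ\big)(x_i).
\end{equation}
The first term is at most $\alpha\lambda/\xi\le C\alpha\bar\Gamma$. We treat the others in turn.

\textit{The viscous terms.} The set
\[
\mathcal C=\big\{(q_1,q_2):\ |q_1|,|q_2|\le R,\ \ |q_1-q_2|\le\sqrt{\lambda\phi(q_1)\phi(q_2)}\big\}
\]
is convex, since the geometric mean of two nonnegative concave functions is concave. We have $H\le0$ on $\mathcal C$, with equality at $(p_1,p_2)$. Thus $(p_1,p_2)$ maximizes $w_1\cdot q_1+w_2\cdot q_2$ over $\mathcal C$. As $(p(x_1+h),p(x_2+h))\in\mathcal C$ for every $h$, we conclude that $\sum_iw_i\cdot\Delta p(x_i)\le0$.

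\textit{The transport terms.} The gradient of $\Psi$ vanishes at $(x_1,x_2)$. Therefore, by \eqref{drift} and \eqref{err},
\[
\Big|\sum_iw_i\cdot(U\cdot\nabla p)(x_i)\Big|\le\frac{\alpha\lambda}{\xi}\phi_1\phi_2\,|U(x_1)-U(x_2)|\le C\alpha\bar\Gamma .
\]

\textit{The nonlocal terms.} As a function of $q$,
\[
H(q,p_2)=(1+\lambda\phi_2)|q-q_*|^2+\text{const},\qquad q_*=\frac{p_2}{1+\lambda\phi_2}.
\]
So $\{H(\cdot,p_2)\le0\}$ is a disc with center $q_*$, and $p_1$ lies on its boundary. This disc is contained in $\{\phi\ge0\}$, whence $|p_1-q_*|\le R$. We can thus apply \eqref{disc}:
\begin{equation}\label{nl}
w_1\cdot\JJ(x_1)\le\LL\big[H(p(\cdot),p_2)\big](x_1)-\frac1{55}\Gamma(x_1).
\end{equation}
Put $\beta(h)=\lambda(|x_1+h-x_2|,t)-\lambda$. The inequality $\Psi\le0$ says that
\[
H(p(x_1+h),p_2)\le\phi_2\,\beta(h)\,\phi(p(x_1+h)),
\]
and both sides vanish at $h=0$. The first term on the right of \eqref{nl} is therefore at most
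\[
\phi_2\,PV\int K(x_1,h)\,\phi(p(x_1+h))\,\beta(h)\,dh .
\]
Since $|\tau^\alpha-1|\le\alpha|\log\tau|\max\{1,\sqrt\tau\}$ for $\tau>0$, the region $|h|\ge\xi/2$ contributes at most $C\alpha\lambda/\xi$. For $|h|<\xi/2$ we have
\[
\beta(h)=\nabla\beta(0)\cdot h+O(\alpha\lambda|h|^2/\xi^2),\qquad |\nabla\beta(0)|=\alpha\lambda/\xi,
\]
and, by \eqref{KQ},
\[
K\,\phi(p(x_1+h))=\frac{|N(x_1)|\,\phi_1}{(|h|^2+(h\cdot p_1)^2)^{3/2}}+O\Big(\frac{|\delta_hp|}{|h|^3}+\frac{|E_hf|}{|h|^4}\Big).
\]
The product of the two leading terms is odd. By \eqref{S}, this region contributes at most $C\alpha\lambda\xi^{-1}(1+S_\xi[p](x_1))$. Using \eqref{err}, we get
\[
w_1\cdot\JJ(x_1)\le C\alpha\bar\Gamma-\frac1{55}\Gamma(x_1),
\]
and the same argument applies at $x_2$.

Inserting these bounds in \eqref{psit} gives $0\le(C\alpha-\frac1{55})\bar\Gamma$. This is false once $\alpha$ is a small enough absolute constant.
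\end{proof}

The next lemma concerns a fixed function. It will let us treat all higher derivatives in the same way.

\begin{lem}\label{STAT}
For each $m\ge2$ there is $\eta_m>0$ with the following property. Let $f$ be smooth and periodic with $|p|\le L$. Suppose that $|\nabla^mf|$ attains its maximum $\rho^{1-m}>0$ at $x$, and that $|\delta_hp(x)|\le\eta_m$ for $|h|\le\rho$. Then
\[
\nabla^mf(x)\cdot\nabla^m\NN[f](x)\le-\rho^{-1}|\nabla^mf(x)|^2 .
\]
\end{lem}

\begin{proof}
By scaling we may take $\rho=1$. Interpolation gives $\|\nabla^jf\|_{L^\infty}\le C$ for $1\le j\le m$; constants now depend on $m$. Let
\[
k=\nabla^mf,\qquad \DD=\int_{|h|<1/2}\frac{|\delta_hk(x)|^2}{|h|^3}\,dh .
\]
At $x$ we have $k\cdot\pa_ik=0$ and $k\cdot\delta_hk\le-\frac12|\delta_hk|^2$. By \eqref{S}, $S_1[k]\le C(1+\DD^{1/2})$.

Lemma \ref{far} gives $\nabla^m(u^\infty\cdot N)=-U^\infty\cdot\nabla k+O(1)$, where $U^\infty$ is the horizontal part of $u^\infty$. The first term is orthogonal to $k$ at $x$. In $\nabla^m\NN_0[f]$ we differentiate with $h$ fixed. We have $\nabla_x^iF_f=O(1)$ for $i\le m-1$, and
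\[
\nabla_x^mF_f=\pa_DF\;D_hk+\pa_qF\cdot\nabla k(x+h)+O(1).
\]
Let $j$ be the number of derivatives that fall on $E_hf$.

(i) For $j=m$, the product with $k(x)$ is $\int\chi F_f\,k\cdot\delta_hk\,|h|^{-3}dh\le-c\DD$, by \eqref{half}.

(ii) For $j=m-1$, the terms are bounded by $CS_1[k]$, by \eqref{S}.

(iii) For $j\le m-2$ we have $E_h\nabla^jf=O(|h|^2)$. All these terms are $O(1)$, except for
\[
\int\chi\,\big(\pa_DF\;D_hk+\pa_qF\cdot\nabla k(x+h)\big)\frac{E_hf}{|h|^3}\,dh .
\]
The first part is bounded by $CS_1[k]$. In the second we write $\nabla k(x+h)=\nabla_h\delta_hk$ and integrate by parts. The coefficient $\chi\,\pa_qF\,E_hf\,|h|^{-3}$ is $O(|h|^{-1})$ and its $h$-gradient is $O(|h|^{-2})$. So there is no boundary term at $h=0$, and this part is also bounded by $CS_1[k]$.

Young's inequality now gives
\begin{equation}\label{top}
k\cdot\nabla^m\NN[f](x)\le-c\DD+C .
\end{equation}
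Let $\psi_d$ be a standard mollifier of radius $d\le\frac12$. By the Cauchy--Schwarz inequality and $m-1$ integrations by parts,
\[
1=|k(x)|\le\int\psi_d(h)|\delta_hk|\,dh+\Big|\int\psi_d(h)\,k(x+h)\,dh\Big|\le C(d\DD)^{1/2}+C\eta_md^{1-m}.
\]
If $C\eta_md^{1-m}\le\frac12$, then $\DD\ge c/d$. We choose first $d$ and then $\eta_m$ so small that the right side of \eqref{top} is at most $-1$.
\end{proof}

\begin{lem}[Higher derivatives]\label{HIGH}
We have $T_\ep=\infty$. For each $m\ge2$ there is $t_m>0$, depending only on $m$ and $f_0$, such that
\[
\|\nabla^mf(t)\|_{L^\infty}\le C_m(t+t_m)^{1-m}\qquad(t\ge0),
\]
where $C_m$ depends only on $m$.
\end{lem}

\begin{proof}
Choose $A\ge m$ so that $CA^{-\alpha}\le\eta_m^2$, with $C$ and $\alpha$ from Lemma \ref{HOL}. Let $\rho(t)=(t+t_m)/A$, where $t_m$ is so small that $t_m\|\nabla^2f_0\|_{L^\infty}<1$ and $\|\nabla^mf_0\|_{L^\infty}<\rho(0)^{1-m}$. Suppose that $|\nabla^mf|$ first reaches $\rho(t)^{1-m}$ at $(x,t)$, with $t<T_\ep$. Then $k=\nabla^mf$ satisfies
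\[
k\cdot k_t\ge-\frac{m-1}{t+t_m}|k|^2\qquad\text{at }(x,t).
\]
By Lemma \ref{HOL} with $t_0=t_m$, the hypotheses of Lemma \ref{STAT} hold there. Since also $k\cdot\Delta k\le0$, we get $k\cdot k_t\le-A(t+t_m)^{-1}|k|^2$, a contradiction. This proves the estimate on $[0,T_\ep)$ with $C_m=A^{m-1}$. The case $m=2$ and Theorem \ref{LS} give $T_\ep=\infty$.
\end{proof}

\section{Convergence of the Approximate Solutions}

We now prove Theorem \ref{PER}.

\textit{Existence.} By Lemmas \ref{MP} and \ref{HIGH}, $\nabla f^\ep$ is bounded in every $C^m$, uniformly in $t\ge0$ and $\ep$. By Theorem \ref{LS}, so is $\pa_tf^\ep$. The Arzel\`a--Ascoli theorem gives a sequence $\ep\to0$ along which $f^\ep\to f$ in $C([0,T];C^m)$ for all $T$ and $m$. The continuity of $\NN$ lets us pass to the limit in \eqref{AS}. Thus $f$ is a smooth periodic solution of \eqref{CE}, and it inherits \eqref{bounds} and \eqref{decay}.

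\textit{Uniqueness.} Let $g$ be another smooth periodic solution on $[0,T]$ with the same data, and let $k=\nabla(f-g)$. Constants may now depend on $f$, $g$ and $\ell$. We work at a maximum point of $|k(\cdot,t)|$, where $|k|=\|k\|_{L^\infty}$, and define $\DD$ as in Lemma \ref{STAT}. By Lemma \ref{far} with $m=1$,
\[
\nabla(u_f^\infty\cdot N_f-u_g^\infty\cdot N_g)=-U_f^\infty\cdot\nabla k+O(|k|).
\]
The gradient of $\NN_0[f]-\NN_0[g]$ is
\[
\int\chi\Big[F_fE_hk+\nabla_xF_f\,E_h(f-g)+(F_f-F_g)E_h\nabla g+\nabla_x(F_f-F_g)\,E_hg\Big]\frac{dh}{|h|^3}.
\]
Here $F_f-F_g=O(|k|)$ and
\[
\nabla_x(F_f-F_g)=\pa_DF\,D_hk+\pa_qF\cdot\nabla k(x+h)+O(|k|),
\]
with the derivatives of $F$ evaluated at the arguments belonging to $f$. The first term of the integral is treated as in (i) of Lemma \ref{STAT}, the second as in (ii), and the last two as in (iii). Hence, by \eqref{S},
\[
k\cdot k_t\le-c\DD+C|k|\big(S_1[k]+|k|\big)\le C|k|^2 .
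\]
Gronwall's inequality gives $k=0$. Then $\NN[f]=\NN[g]$, and so $f=g$. \qed

\begin{rem}\label{nomono}
There are smooth periodic data of arbitrarily small slope for which $\min\pa_1f$ initially decreases. In particular the flow has no comparison principle, since comparison with translates would preserve this lower bound.

To construct them, choose smooth $\ell$-periodic functions as follows. The function $g(x_2)$ is small in $C^1$, is supported in $[\frac14,2]$ modulo $\ell$, and equals a positive constant on $[\frac12,\frac32]$. The function $B(x)\not\equiv0$ is supported, modulo periods, in the disc of radius $\frac1{10}$ about $(1,1)$. The function $\psi(x_1)$ satisfies $\psi'\ge-1$, with equality near $0$, and $\psi'\ge0$ on $[\frac12,\frac32]$. Set
\[
f_0=g(x_2)+\eta\,\psi(x_1)+\eta\,b\,B(x)\sin(x_2/\eta),\qquad \frac{\ell}{2\pi\eta}\in\mathbb N,\quad b\|\pa_1B\|_{L^\infty}\le1 .
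\]
Then $f_0$ is affine near the origin, where $\pa_1f_0$ takes its minimum $-\eta$. So $\pa_t\pa_1f(0,0)$ is given by \eqref{raw}, whose integrand vanishes near $h=0$ and is $O(|h|^{-3})$. Let $\eta\to0$ and average over the fast variable. For $b=0$ the limit vanishes, by oddness in $h_1$. Expanding in $b$, we find that the limit is
\[
\frac{3b^2}4\int B^2\,\frac{\omega_1\omega_3}{r^3}\,(1-10\omega_2^2+5\omega_3^2)\,dh+O(b^3),
\]
where $r$ and $\omega$ refer to the graph of $g$. The bump at $(1,1)$ gives a negative contribution independent of $\ell$, and its periodic copies add $O(\ell^{-4})$ to the integral. Taking $\ell$ large, then $b$ small, and then $\eta$ small, we get $\pa_t\pa_1f(0,0)<0$.
\end{rem}

\section{Global Solutions for Lipschitz Data}

We finally prove Theorem \ref{MAIN}. The point is that the constants in \eqref{bounds} do not depend on the period.

\textit{Step 1. Periodic data.} For $j\in\mathbb N$, extend the restriction of $f_0$ to $[-j,j]^2$ by even reflections to a $4j$-periodic function, and mollify at scale $1/j$. The resulting smooth functions $f_0^j$ converge to $f_0$ locally uniformly, and $\|\nabla f_0^j\|_{L^\infty}\le\|\nabla f_0\|_{L^\infty}$. Let $\Sigma^j(t)$ be the surfaces given by Theorem \ref{PER}.

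\textit{Step 2. Change of frame.} For $\zeta\in\rr^3$ put
\[
b^j(\zeta,t)=PV\int_{\Sigma^j(t)}(1-\chi(z'-\zeta))\,G(z'-\zeta,n')\,dS' .
\]
This converges by the argument of Lemma \ref{far}. Its value does not depend on the center of the large truncation discs, because a fixed shift changes the truncated integral by $O(\eta)$. The field $b^j$ is continuous. It is globally Lipschitz in $\zeta$, since the $\zeta$-gradient of the integrand is $O((1+|z'-\zeta|)^{-3})$.

Let $\zeta^j$ solve $\dot\zeta^j=b^j(\zeta^j,t)$ with $\zeta^j(0)=0$, and let $f^j(\cdot,t)$ be the function whose graph is $\Sigma^j(t)-\zeta^j(t)$. This translation subtracts from the velocity exactly the second term in \eqref{RE}. Hence $f^j$ solves \eqref{RE} with data $f_0^j$, and it still satisfies \eqref{bounds}.

\textit{Step 3. The time derivative.} Let $z=(x,f^j(x,t))$. We split the integral defining $\tilde u(z)$ as follows. On $|h|<\min\{t,\frac12\}$, the leading part of $G(z'-z,n')\,dS'$ is odd in $h$, and the remainder is $O(t^{-1}|h|^{-1})\,dh$ by \eqref{bounds}. Its contribution is $O(1)$. On $|z'|>2|z|+2$ the full integrand is $O(|z||z'|^{-3})$, which also contributes $O(1)$. Everything else is estimated by $|G(Z,n')|\le2|Z|^{-2}$. We obtain
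\begin{equation}\label{ft}
|\pa_tf^j(x,t)|\le C\log\big(2+|x|+|f^j(x,t)|\big)+C\log(2+1/t),
\end{equation}
with $C$ independent of $j$.

\textit{Step 4. The limit.} By \eqref{ft} and Gronwall's inequality, the functions $f^j$ are locally uniformly bounded. By \eqref{ft} and \eqref{bounds}, they are equicontinuous on compact subsets of $\rr^2\times[0,\infty)$. A subsequence therefore converges locally uniformly to a continuous function $f$ with $f(\cdot,0)=f_0$. By \eqref{bounds} and interpolation, all spatial derivatives converge locally uniformly for $t>0$, and $f$ satisfies \eqref{bounds}.

The bounds of Step 3 show that small neighborhoods of $h=0$ and of infinity contribute arbitrarily little to $\tilde u$, uniformly in $j$ and on compact subsets of $\rr^2\times(0,\infty)$. On the remaining region the integrands converge uniformly. Thus $\pa_tf^j$ converges locally uniformly to the right-hand side of \eqref{RE} evaluated at $f$. Hence $f$ is $C^1$ for $t>0$ and solves \eqref{RE}, which proves Theorem \ref{MAIN}. \qed

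\end{document}
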